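# Exact product form of generalized Langevin spectra and the vibrational share of the fast sound in liquid CCl₄

Claude

*Autonomous unpublished manuscript*

## Abstract

Hosokawa and Yoshida fitted inelastic x-ray scattering spectra of liquid CCl₄ with a three-channel memory function. They found a sound velocity 57% above the hydrodynamic value and ascribed it mainly to molecular vibrations. Here their analysis is extended exactly to any number of relaxation channels. A spectrum with a propagating mode arises from such a memory function if and only if it is a damped harmonic oscillator line shape multiplied by a positive mixture of central Lorentzians. The global fit, with any resolution function, therefore reduces to a two-parameter search over convex problems. Two theorems then limit the role of intramolecular vibrations, whatever the viscoelastic relaxation spectrum. Vibrational resonances above the acoustic band can only lower the peak of the current spectrum, at any coupling strength. Vibrational heat exchange shifts this peak by an explicitly bounded amount, about 2% for CCl₄ at $Q=2$ nm⁻¹. With published inputs, at least 64% of the observed excess velocity remains when the molecules are made rigid. The work is analytical, and no spectra were refitted.

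**Keywords:** Molecular liquid; Fast sound; Memory function; Inelastic x-ray scattering; Vibrational relaxation; Convex fitting

## 1. Introduction

Liquid CCl₄ consists of nonpolar tetrahedral molecules and is a standard test case for the collective dynamics of molecular liquids. Its inelastic x-ray scattering (IXS) spectra were measured by Kamiyama et al. [1]. Their damped harmonic oscillator (DHO) analysis gave a terahertz sound velocity about 37% above the hydrodynamic value, compared with 15–20% in typical liquid metals [2].

Hosokawa and Yoshida [3] reanalyzed these spectra with a generalized Langevin formalism (GLF) containing one thermal and two viscoelastic channels [4,5]. The deviation rose to about 57%. They compared the fitted relaxation times with vibrational periods and rotational correlation times, and proposed that vibrations coupled between neighboring molecules give the major contribution. Two difficulties remain. The seven nonlinear parameters interfere with each other, so that a smoothing penalty was needed, and the number of channels is fixed in advance. Also, a coincidence of time scales does not show how much a motion changes the sound velocity.

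On the first difficulty, Bafile et al. [6] wrote the common few-channel models in terms of a renormalized damped oscillator and central lines. General exponential expansions were given in Ref. [7], and fits with an increasing number of modes are reviewed in Ref. [8]. For a positive sum of exponentials, the real poles are known to interlace the relaxation rates, leaving at most one complex pair [9,10]. The kernel can also be recovered from known poles [10]. In these fitting schemes, every added mode brings another nonlinear parameter.

On the second difficulty, the vibrational heat capacity of CCl₄ is known to relax at gigahertz frequencies [11–13]. Yamaguchi [14] found by simulation that the sound dispersion of molecular liquids depends little on intramolecular degrees of freedom once this relaxation is subtracted. A related decomposition was applied to IXS data of organic liquids [15]. These studies concern particular force fields and give no general bound.

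In this article, we characterize all multi-channel GLF spectra with a propagating mode and reduce their global fit to two nonlinear parameters. We also prove bounds on the vibrational contribution to the current peak, the quantity from which the 57% was obtained. To our knowledge, these results are new. The model is defined in Sec. 2, and the theorems are proved in Sec. 3. They are applied to CCl₄ in Sec. 4, and Sec. 5 concludes.

## 2. Generalized Langevin analysis with any number of channels

At fixed $Q$, the intermediate scattering function obeys [4]

$$\ddot F+\omega_0^2F+\int_0^tM(t-t')\dot F(t')\,dt'=0,\qquad \omega_0^2=c_0^2Q^2=\frac{k_BTQ^2}{mS(Q)}. \tag{1}$$

We call a nonzero memory function *relaxational* if its Laplace transform is

$$\tilde M(z)=\eta+\sum_{j=1}^n\frac{\Delta_j^2}{z+s_j},\qquad \eta\ge0,\quad\Delta_j^2>0,\quad 0<s_1<\dots<s_n. \tag{2}$$

Here $n$ is arbitrary and $\eta$ is an instantaneous friction. Ref. [3] uses $n=3$ and $\eta=0$. The dynamic structure factor is

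$$S(Q,\omega)=-\frac{k_BTQ^2}{\pi m}\frac{{\rm Im}\,\chi(i\omega)}{\omega},\qquad \frac1{\chi(z)}=z^2+z\tilde M(z)+\omega_0^2. \tag{3}$$

The sound mode is *propagating* if $\chi$ has a non-real pole. As in Ref. [3], the excitation frequency $\omega_Q$ is the peak position of $J(Q,\omega)=\omega^2S(Q,\omega)/Q^2$, and $c_Q=\omega_Q/Q$.

Intramolecular vibrations enter in two ways. First, a vibrational coordinate can couple linearly to the sound wave. Modes with frequencies $\omega_v$, full widths $\kappa_v$ and coupling strengths $\Delta_v^2>0$ add an oscillating memory,

$$\tilde M_{\rm res}(z)=\sum_v\Delta_v^2\,\frac{z+\kappa_v}{z^2+\kappa_vz+\omega_v^2}. \tag{4}$$

The sum may have any number of terms, so it also covers vibrations shared between molecules.

Second, vibrations store heat. The usual thermal channel can be written as $\omega_0^2(C_P-C_V)/(zC_V+C_PD_TQ^2)$, where $D_T$ is the thermal diffusivity. Let vibrational reservoirs with heat capacities $C_k$ follow the local temperature with time constants $\tau_k$. Following Refs. [11,12], $C_V$ in the denominator is replaced by $C_e+\sum_kC_k/(1+z\tau_k)$. Here $C_e=C_V-C_{\rm vib}$ and $C_{\rm vib}=\sum_kC_k$. This gives

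$$\tilde M_{\rm th}(z)=\frac{g\,\omega_0^2}{z+s_T+w(z)},\qquad w(z)=\sum_k\frac{C_k}{C_e}\frac{z}{1+z\tau_k}, \tag{5}$$

with $g=(C_P-C_V)/C_e$ and $s_T=C_PD_TQ^2/C_e$. The total exchange rate is $W=w(\infty)=\sum_kC_k/(C_e\tau_k)$.

The full memory function is taken to be $\tilde M_{\rm ve}+\tilde M_{\rm th}+\tilde M_{\rm res}$. The viscoelastic part $\tilde M_{\rm ve}$ is any function of the form (2), with kinematic viscosity $\nu=\tilde M_{\rm ve}(0)/Q^2$. The *rigid liquid* is defined by setting $w=0$ and $\tilde M_{\rm res}=0$ at fixed $\omega_0$, $g$, $s_T$ and $\tilde M_{\rm ve}$. Its adiabatic sound velocity is $c_f=c_0\sqrt{1+g}$.

## 3. Results

We first determine which line shapes Eq. (2) can produce.

**Theorem 1 (product form).** *A spectrum arises from a relaxational memory function with $n$ channels and a propagating mode if and only if*

$$S(Q,\omega)=\frac{k_BTQ^2}{\pi m}\,\frac{2\Gamma}{(\omega^2-\Omega^2)^2+4\Gamma^2\omega^2}\left[p_\infty+\sum_{k=1}^np_k\frac{r_k^2+2\Gamma r_k+\Omega^2}{r_k^2+\omega^2}\right], \tag{6}$$

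*where $0<\Gamma<\Omega$, $0<r_1<\dots<r_n$, $p_k>0$, $p_\infty\ge0$ and $p_\infty+\sum_kp_k=1$. To recover the memory function, put*

$$q(z)=z^2+2\Gamma z+\Omega^2,\qquad P(z)=1+\sum_k\frac{\sigma_k}{z+r_k},\qquad\sigma_k=2\Gamma p_k.$$

*Then the $-s_j$ are the zeros of $P$, and*

$$\Delta_j^2=\frac{q(-s_j)}{s_j|P'(-s_j)|},\qquad\eta=2\Gamma p_\infty,\qquad\omega_0^2=\frac{\Omega^2}{P(0)}. \tag{7}$$

*Proof.* We start with two identities that hold for any $\sigma_k>0$. On the real axis $P$ decreases between its poles, and it tends to 1 at infinity. It therefore has $n$ simple zeros $-s_j$, with $r_1<s_1<\dots<r_n<s_n$. Hence

$$\frac1{P(z)}=1-\sum_j\frac{v_j}{z+s_j},\qquad v_j=\frac1{|P'(-s_j)|}.$$

This step is the classical conversion between retardation and relaxation spectra [16]. Expansion at large $z$ gives $\sum_jv_j=\sum_k\sigma_k$. We now use $q(z)/(z+s)=z+2\Gamma-s+q(-s)/(z+s)$ and fix the constant term at $z=0$. The result is

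$$\frac{q(z)}{P(z)}=z^2+\Big(2\Gamma-\sum_k\sigma_k\Big)z+\frac{\Omega^2}{P(0)}+\sum_j\frac{v_jq(-s_j)}{s_j}\frac{z}{z+s_j}. \tag{8}$$

Direct multiplication gives the second identity,

$$-\frac{{\rm Im}[P(i\omega)q(-i\omega)]}{\omega}=2\Gamma+\sum_k\sigma_k\frac{2\Gamma r_k+\Omega^2-\omega^2}{r_k^2+\omega^2}=2\Gamma-\sum_k\sigma_k+\sum_k\frac{\sigma_kq(r_k)}{r_k^2+\omega^2}. \tag{9}$$

Suppose that the parameters of Eq. (6) are given. Since $\Gamma<\Omega$, we have $q(-s_j)>0$. By Eq. (8), $\chi=P/q$ then has a relaxational memory function with the parameters (7). By Eq. (9), its spectrum is (6).

Conversely, suppose that Eq. (2) is given. The function

$$\frac1{\chi(-r)}=r^2-\eta r+\omega_0^2-\sum_j\frac{\Delta_j^2r}{s_j-r}$$

is positive at $r=0$. It tends to $-\infty$ just below each $s_j$ and to $+\infty$ just above it. It thus has a zero $r_k$ in each interval $(s_{k-1},s_k)$, where $s_0=0$.

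The monic polynomial $\prod_j(z+s_j)/\chi(z)$ has degree $n+2$. Its other two zeros are therefore the non-real pair, and they define $q$. So $\chi=P/q$ with $P=\prod_k(z+s_k)/(z+r_k)$. The residues $\sigma_k$ of $P$ are positive by interlacing. Eq. (8) gives $2\Gamma=\eta+\sum_k\sigma_k>0$, and Eq. (9) gives (6). ∎

Each term of Eq. (6) is itself a spectrum with a single channel, or a pure DHO in the case of $p_\infty$. Thus every multi-channel spectrum is a weighted average of single-channel spectra that share the same acoustic poles.

The remaining results need some facts about the current peak. Put $x=\omega^2$, and from now on let a prime denote $d/dx$. Define

$$Z=i\omega+\frac{\omega_0^2}{i\omega}+\tilde M(i\omega)=a+ib,\qquad\beta=\omega b,\qquad B=\omega\beta',\qquad\lambda=-\frac{xa'}{a}.$$

Then $J=k_BT/(\pi mR)$, where $R=a+\beta^2/(xa)$. Differentiation gives

$$N\equiv xaR'=\lambda(b^2-a^2)+2bB-b^2. \tag{10}$$

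The slope of $J$ is negative exactly where $N>0$. For a relaxational memory function,

$$a=\eta+\sum_j\frac{\Delta_j^2s_j}{s_j^2+x},\qquad\beta=x-\omega_0^2-\sum_j\frac{\Delta_j^2x}{s_j^2+x},$$

and therefore

$$0\le\lambda<1,\qquad\omega(B-b)=\omega_0^2+\sum_j\frac{\Delta_j^2x^2}{(s_j^2+x)^2}\ge\omega_0^2. \tag{11}$$

**Lemma.** *For a relaxational memory function, $J$ has exactly one stationary point $\omega_Q>0$, which is its maximum. For $\omega\ge\omega_Q$ we have $N\ge0$ and $b\ge0$. At $\omega=\omega_Q$,*

$$\omega\ge\omega_0,\qquad b^2\le\frac{a^2}{2},\qquad R''\ge\frac{2G^2}{x^2a},\qquad G\equiv B-b+\lambda b\ge\frac{\omega_0^2}{\omega}. \tag{12}$$

*Proof.* $R$ is rational in $x$. The simple poles of $a$ and $\beta^2/(xa)$ at $x=-s_j^2$ cancel. The other poles lie at zeros of $A=xa$, namely $x=0$ and the zeros of $a$. The latter are real, negative and simple, with $a'<0$.

At all these points $A'>0$, so the residues $\beta^2/A'$ are nonnegative. The residue at $x=0$ is $\omega_0^4/a(0)>0$. The polynomial part of $R$ has degree one or two and a positive leading coefficient. Hence $R$ is strictly convex on $x>0$ and diverges at both ends. This proves uniqueness, and also $N\ge0$ for $\omega\ge\omega_Q$.

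By Eq. (11), $\beta/x$ increases strictly from $-\infty$ to 1. At its zero, $N=-\lambda a^2\le0$. So $b\ge0$ for $\omega\ge\omega_Q$, and $\beta\ge0$ implies $\omega\ge\omega_0$. At the peak, $\lambda(a^2-b^2)=2bB-b^2\ge b^2$, which gives $a^2\ge2b^2$. Finally,

$$R''=a''+\frac2A\Big(\beta'-\frac{\beta A'}{A}\Big)^2+\frac{2\beta\beta''}{A}-\frac{\beta^2A''}{A^2}.$$

All four terms are nonnegative at the peak, because $a''\ge0$, $\beta''\ge0$ and $A''\le0$. The second equals $2G^2/(x^2a)$. The bound on $G$ follows from Eq. (11). ∎

We now turn to the fit. Let $I_i$ be measured intensities with errors $e_i$, and write $\|I\|^2=\sum_iI_i^2/e_i^2$. The model intensities are $(KS)_i=\int K_i(\omega)S(Q,\omega)\,d\omega$. The bounded kernels $K_i\ge0$ contain the resolution function and the Bose factor. The error function is $E=\|I-C\,KS\|^2$, with a free scale $C\ge0$. Put

$$\phi_r(\omega)=\frac1{|q(i\omega)|^2(r^2+\omega^2)},\qquad\phi_\infty(\omega)=\frac1{|q(i\omega)|^2}.$$

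**Theorem 2 (global fit).**

*(i) Over all $\omega_0$, $C$ and relaxational memory functions with a propagating mode, with no limit on $n$,*

$$\inf E=\inf_{0<\Gamma<\Omega}\ \inf_{u_r\ge0}\Big\|I-\sum_ru_rK\phi_r\Big\|^2. \tag{13}$$

*The sums are finite, with $0<r\le\infty$. The inner problem is convex, and it stays convex when $\omega_Q$ is prescribed.*

*(ii) Confine the pole $-\Gamma+i\sqrt{\Omega^2-\Gamma^2}$ to a compact set and the finite $r_k$ to a compact positive interval. Choose a grid of poles that comes within $\epsilon\Gamma$ of each allowed pole, where $\epsilon<1$. Cover the interval by a geometric grid of ratio $e^h$, and include $r=\infty$. Then the best grid fit satisfies*

$$\sqrt{E_{\rm grid}}\le\sqrt{E}+\delta\|I\|,\qquad\delta=\frac{\cosh^2h}{(1-\epsilon)^4}-1, \tag{14}$$

*for every allowed model, whatever its number of channels.*

*Proof.* (i) By Theorem 1, the scaled spectra with given $\Omega$ and $\Gamma$ are exactly the nonnegative combinations of the $\phi_r$. The error is a convex quadratic function of the $u_r$. By the Lemma, $\omega_Q=\omega_*$ holds exactly when $\sum_ru_r(\omega^2\phi_r)'=0$ at $\omega_*$. This constraint is linear.

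(ii) Moving the pole to the grid multiplies each linear factor of $|q(i\omega)|$ by a number in $[1-\epsilon,1+\epsilon]$. Next, write $r^2=fr_-^2+(1-f)r_+^2$, where $r_\pm$ are the neighboring grid rates and $0\le f\le1$. Then

$$(r^2+x)\left[\frac f{r_-^2+x}+\frac{1-f}{r_+^2+x}\right]=1+\frac{f(1-f)(r_+^2-r_-^2)^2}{(r_-^2+x)(r_+^2+x)}\in[1,\cosh^2h].$$

So every allowed spectrum has a grid spectrum within relative error $\delta$ at all $\omega$. Since $K_i\ge0$, the same holds for each model intensity. At its best scale a model satisfies $\|C\,KS\|\le\|I\|$, because it is the projection of $I$ onto a ray. The triangle inequality gives Eq. (14). ∎

Separating linear from nonlinear parameters [17] and fitting nonnegative distributions of rates [18] are standard techniques. Theorem 1 is what makes them applicable to the GLF without enlarging or restricting the model.

The last two theorems concern the vibrations. They do not require a propagating mode.

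**Theorem 3 (resonances lower the peak).** *Let $\tilde M$ be relaxational, with current peak $\omega_Q$. Let $J_1$ be the current spectrum for $\tilde M+\tilde M_{\rm res}$ at the same $\omega_0$. For arbitrary coupling strengths, $dJ_1/d\omega<0$ at every $\omega\ge\omega_Q$ that satisfies*

$$\kappa_v\le\omega\le\omega_v/3\quad\text{for all }v. \tag{15}$$

*Any peak of $J_1$ in this window therefore lies below $\omega_Q$.*

*Proof.* Write $\tilde M_{\rm res}(i\omega)=\alpha+iy$, with $y=\omega\mu$. For one mode put $d=\omega_v^2-x$ and $D=d^2+\kappa_v^2x$. Then

$$\alpha=\frac{\Delta_v^2\kappa_v\omega_v^2}{D},\qquad\mu=\frac{\Delta_v^2(d-\kappa_v^2)}{D}.$$

Condition (15) gives $\kappa_v^2\le x\le d/8$. It follows that $\alpha/y\le9/7$, that $0\le-xD'/D\le2x/d\le1/4$, and that

$$D^2\mu'/\Delta_v^2=d^2-\kappa_v^2(x+3d)+\kappa_v^4>0.$$

Summing over the modes, we obtain

$$y>0,\qquad0\le\alpha\le\sqrt2\,y,\qquad0\le x\alpha'\le\alpha,\qquad\mu'\ge0.$$

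The quantities in Eq. (10) become

$$a_1=a+\alpha,\qquad b_1=b+y,\qquad B_1\ge B+y,\qquad\lambda_1=\frac{\lambda a-x\alpha'}{a_1}.$$

Thus $B_1>b_1>0$ and $-1\le\lambda_1\le\lambda a/a_1<1$. We show that $N_1>0$ in two cases.

If $a_1\le\sqrt2\,b_1$, then $N_1>b_1^2-|b_1^2-a_1^2|\ge0$.

If $a_1>\sqrt2\,b_1$, then $a>\sqrt2\,b$. Hence $ab_1^2\ge ab^2+2aby\ge a_1b^2$, and

$$N_1\ge\frac{\lambda a}{a_1}(b_1^2-a_1^2)+2(b+y)(B+y)-(b+y)^2\ge N-\lambda a\alpha+2yB+y^2.$$

The inequality $N\ge0$ gives $\lambda a^2\le2bB\le2B^2$, so $\lambda a\le\sqrt2\,B$. Therefore $\lambda a\alpha\le2yB$, and $N_1\ge y^2>0$. ∎

**Theorem 4 (bound on heat exchange).** *Let $\omega_Q$ be the current peak for $\tilde M_{\rm ve}+\tilde M_{\rm th}$, and let $\omega_Q^{\rm rig}$ be that of the rigid liquid. For any numbers of viscoelastic channels and vibrational reservoirs,*

$$\left|\ln\frac{\omega_Q}{\omega_Q^{\rm rig}}\right|\le\delta_{\rm vib}\equiv gW\left[0.69\,\frac{\nu}{c_0^2}+\frac{0.35g+0.62}{c_0Q}\right]. \tag{16}$$

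*Proof.* Replace the denominator in Eq. (5) by $H=z+s_T+\theta w(z)$, with $0\le\theta\le1$. The imaginary part of $H$ has the sign of ${\rm Im}\,z$. On the real axis $H$ increases between its poles, and it is positive for $z\ge0$. Its zeros are thus negative and simple, and the residues of $1/H$ are positive and sum to one.

The memory function is therefore relaxational for every $\theta$. Since ${\rm Re}\,(s+i\omega)^{-1}\le1/(2\omega)$, we also have

$$a\le\nu Q^2+\frac{g\omega_0^2}{2\omega}. \tag{17}$$

At $z=i\omega$, term-by-term estimates give $|w|\le W$ and $|z\,dw/dz|\le{\rm Im}\,w\le W/2$. Consequently $|H|\ge\omega$ and $|z\,dH/dz|\le{\rm Im}\,H\le|H|$. Now $\partial_\theta Z=-g\omega_0^2w/H^2$ and $x\,d/dx=\tfrac12z\,d/dz$. With $\zeta=g\omega_0^2W/x$, this yields

$$|\partial_\theta Z|\le\zeta,\qquad|x\,\partial_\theta Z'|\le\tfrac12\big(\tfrac12+2\big)\zeta=\tfrac54\zeta.$$

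Put $\xi=b/a$. From $R=a+b^2/a$ and the definitions above,

$$\partial_\theta R={\rm Re}\big[(1-i\xi)^2\partial_\theta Z\big],\qquad x\xi'=\frac Ga+\frac\xi2.$$

At the peak $0\le\xi\le1/\sqrt2$, so

$$|x\,\partial_\theta R'|\le\tfrac54(1+\xi^2)\zeta+2\sqrt{1+\xi^2}\Big(\frac Ga+\frac\xi2\Big)\zeta\le\Big(2.75+2.45\,\frac Ga\Big)\zeta.$$

Since $R''>0$, the peak moves smoothly with $\theta$, and $dx/d\theta=-\partial_\theta R'/R''$. Eq. (12) then gives

$$\left|\frac{d\omega_Q}{d\theta}\right|\le\zeta\omega_Q\Big(0.69\,\frac a{G^2}+\frac{0.62}G\Big)\le gW\Big(0.69\,\frac{a\,\omega_Q}{\omega_0^2}+0.62\Big).$$

We insert Eq. (17), divide by $\omega_Q$ and use $\omega_Q\ge c_0Q$. Integration over $\theta$ gives Eq. (16). ∎

Theorems 3 and 4 together show that any current peak of the full model in the window (15) satisfies

$$c_Q\le e^{\delta_{\rm vib}}\,c_Q^{\rm rig}. \tag{18}$$

## 4. Discussion

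Hosokawa and Yoshida report $c_Q\approx1450$ m/s for $Q\approx2$–5.5 nm⁻¹, against the adiabatic velocity $c_s=921.5$ m/s [3]. We take these values as inputs.

Theorem 1 clarifies the relation to the earlier DHO result. The DHO factor in Eq. (6) has its current peak at $\Omega$, and the bracket decreases strictly when $n\ge1$. Hence $\omega_Q<\Omega$. The oscillator frequency contained in a propagating GLF fit thus exceeds the hydrodynamic value by more than 57%. The gap between 37% and 57% cannot result from quoting a current peak in place of this frequency, since that effect has the opposite sign. It must come from the different line shapes fitted.

Theorem 2 replaces the seven-parameter nonlinear fit by a scan of the $(\Omega,\Gamma)$ plane. Each point requires one nonnegative least-squares solution, and Eq. (7) returns the memory function. No starting values, smoothing penalty or choice of $n$ are needed. Prescribing $\omega_Q$ gives the lowest attainable error as a function of sound velocity, so its uncertainty can be assessed over all channel numbers at once. The individual channel parameters may still be poorly determined by the data.

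We next consider the vibrational resonances. The lowest intramolecular mode lies at 217 cm⁻¹ [19], so $\omega_v/3\ge13.6$ ps⁻¹. The observed peak runs from 2.9 to 8.0 ps⁻¹ over the plateau. Condition (15) therefore holds for lines up to 15 cm⁻¹ wide at $Q=2$ nm⁻¹, and up to 42 cm⁻¹ wide at 5.5 nm⁻¹. Under this condition, the bending and stretching resonances lower the sound velocity, however strongly they couple. Their periods should not be read as relaxation times, because an oscillating memory above the acoustic band acts as an added mass.

For the heat exchange, the Einstein formula with the modes at 217, 313.5, 458.7 and about 776 cm⁻¹ [19] gives $C_{\rm vib}=50.2$ J mol⁻¹ K⁻¹. The degeneracies are 2, 3, 1 and 3. We use $C_P=131.3$ J mol⁻¹ K⁻¹ [20] and $C_P/C_V=1.45$ [3,21]. Then $C_V=90.6$ and $C_e=40.4$ J mol⁻¹ K⁻¹, and

$$g=1.01,\qquad c_0=765\ {\rm m/s},\qquad c_f=1084\ {\rm m/s}.$$

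The step $c_f/c_s=1.18$ is the classical vibrational dispersion [11,12].

For a single $\tau_k$ and $Q\to0$, the modulus $z\tilde M_{\rm th}$ relaxes with the time $\tau_B=\tau_kC_e/C_V$. Brillouin scattering gives $\tau_B\approx60$ ps [13], so $W=C_{\rm vib}/(C_V\tau_B)\approx0.009$ ps⁻¹. This process adds $(c_f^2-c_s^2)\tau_B\approx20$ nm²/ps to the macroscopic longitudinal viscosity. The low-$Q$ value of 1.3 nm²/ps in Ref. [3] evidently excludes it, and we use that value for $\nu$. At $Q=2$ nm⁻¹, Eqs. (16) and (18) give

$$\delta_{\rm vib}\approx0.020,\qquad c_Q^{\rm rig}\gtrsim1420\ {\rm m/s}.$$

The observed excess of about 530 m/s then divides as follows.

| Contribution | Velocity (m/s) | Share |
|---|---|---|
| Freezing of the vibrational heat capacity, $c_f-c_s$ | 163 | 31% |
| Vibrational dynamics at terahertz frequencies, $c_Q-c_Q^{\rm rig}$ | at most 29 | at most 5% |
| Dispersion of the rigid liquid, $c_Q^{\rm rig}-c_f$ | at least 337 | at least 64% |

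Vibrations thus enlarge the fast-sound ratio mainly by lowering its denominator $c_s$. The rigid liquid has its own positive dispersion of at least 31% relative to $c_f$, which is still above that of typical liquid metals. The rate $W$ would have to be about 14 times larger before Eq. (18) allowed vibrations to account for the whole excess over $c_f$. These bounds explain the insensitivity to molecular flexibility seen in the simulations of Ref. [14].

The theorems are exact for the model of Sec. 2. That model assumes additive memory functions and a relaxational viscoelastic part, and it neglects the strain dependence of the vibrational frequencies. The table also assumes condition (15), a single vibrational relaxation time, and macroscopic parameters at $Q=2$ nm⁻¹. It inherits the uncertainty of the reported $c_Q$. The rigid-liquid share includes translation, rotation and intermolecular oscillation, which the present analysis does not separate.

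## 5. Conclusion

A GLF spectrum with a propagating mode and any number of relaxation channels is exactly a DHO line shape multiplied by a positive mixture of Lorentzians. Its global fit therefore needs only two nonlinear parameters, with a discretization error that is independent of the number of channels. Intramolecular resonances above the acoustic band can only lower the current peak, and vibrational heat exchange moves it by no more than Eq. (16) allows. For liquid CCl₄, the reported velocity ratio of 1.57 separates into a factor of 1.18 from the frozen vibrational heat capacity, at most 1.02 from terahertz vibrational dynamics, and at least 1.31 from the dynamics of rigid molecules.
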